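# The Additive Approximability of the Ring Loading Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *Ring Loading Problem*, each demand between two nodes of an undirected cycle has to follow one of its two paths, and the largest edge load is to be minimized. Let $L$ be the optimum and $D$ the largest demand. Schrijver, Seymour and Winkler gave an algorithm with additive error $\frac32D$, and work of Skutella, Däubel and Unda lowered the constant to $\frac54$. All these bounds compare with the split relaxation, whose gap can exceed $D$. We determine how closely the true optimum can be approached. For every $\varepsilon>0$, a randomized polynomial-time algorithm finds a routing of load at most $L+(\frac12+\varepsilon)D$, whereas finding one of load at most $L+(\frac12-\varepsilon)D$ is NP-hard.

## 1 Introduction

An instance of the *Ring Loading Problem* consists of an undirected cycle and $n$ demands, each with two end nodes and a positive value. An unsplittable routing selects one of the two paths for every demand. Its *load* is the largest total value carried by an edge. We write $L$ for the minimum load, $L^*$ for the minimum when demands may be divided between their paths, and $D$ for the largest demand value.

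Cosares and Saniee [CS94] formulated the problem for SONET rings and proved it NP-hard. Schrijver, Seymour and Winkler [SSW98] found an efficient algorithm with load at most $L^*+\frac32D$ and conjectured that $L\le L^*+D$. The constant $\frac32$ was reduced to $\frac{19}{14}$ by Skutella [Sku16], to $\frac{13}{10}$ by Däubel [Däu19], and to $\frac54$ by Unda [Und26]. The conjecture itself is false. Skutella exhibited a gap of $1.1D$, Georgiev et al. [GGTW25] one of $1.119D$, and gaps of $\frac98D$ have since been reported (see [Und26]).

No analysis against $L^*$ can therefore certify an error of $D$. Khanna's approximation scheme [Kha97] compares with $L$, but its error $\varepsilon L$ can be arbitrarily large relative to $D$. This leaves open which additive error an efficient algorithm can guarantee.

**Our contributions.** We show that the threshold is exactly $D/2$.

**Theorem 1.** *For every fixed $\varepsilon>0$ there is a randomized polynomial-time algorithm that, with high probability, finds an unsplittable routing of load at most $L+(\frac12+\varepsilon)D$.*

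**Theorem 2.** *For every fixed $0<\varepsilon<\frac12$ it is NP-hard to find an unsplittable routing of load at most $L+(\frac12-\varepsilon)D$.*

The algorithm moves a pair of edges around the ring. While few demands use both edges, dynamic programming can remember them. Where many do, rerouting some of them frees capacity, which pays for rounding a linear program. However, each rerouting shifts a little load from one side of the ring to the other, and the shifts add up. We prove that in every such region either the shift can be corrected in steps of at most $D/2$, or the region is rigid enough to be solved almost exactly by a matching computation. The same accumulation of shifts is the source of Theorem 2.

**Further Related Work.** For equal demands the problem is solvable in polynomial time by a theorem of Frank [Fra85]. Buchem, Rohwedder, Vredeveld and Wiese [BRVW21] achieve additive error $\varepsilon$ times the largest job for load balancing on identical machines. By Theorem 2, rings admit no such scheme unless P = NP.

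We borrow from [BRVW21] the use of fractional solutions with an integral number of items in each size class. Uncrossing and keeping a running error in a strip come from [SSW98]. We also use the floating-variable technique of Bárány and Grinberg [BG81], and a variant of Däubel's construction for equalizing edge capacities [Däu19].

**Outline.** Section 2 introduces a reformulation. Section 3 contains two rounding lemmas, and Section 4 proves Theorem 1. Theorem 2 is proved in Section 5.

## 2 Preliminaries

We use three known results.

- **(R1)** $2L^*$ is the maximum total demand separated by deleting two edges [OS81, SSW98].
- **(R2)** A split routing with demands of value at most $D$ can be made unsplittable in polynomial time, increasing each edge load by at most $\frac32D$ [SSW98].
- **(R3)** Given a graph with polynomially bounded integer edge weights, a perfect matching of prescribed weight can be found in randomized polynomial time if one exists [MVV87].

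Only (R3) uses randomness.

Choose two edges $e,f$, so that the ring consists of $e$, a first path, $f$ and a second path, in this order. A demand with one end on each path is an *item*. Let $d_i$ be its value, or *weight*. Let $x_i,y_i\in[m]$ be the ranks of its ends along the two paths, with ties broken arbitrarily. (In subinstances some ranks may be unused.) For a vector $v$ indexed by items and $0\le p,q\le m$, put
$$W_v=\sum_i d_iv_i,\qquad N_v=\sum_i v_i,\qquad U_v(p)=\sum_{x_i\le p}d_iv_i,\qquad V_v(q)=\sum_{y_i\le q}d_iv_i .$$
Let $v_i$ be the fraction of item $i$ routed through $f$. The items load an edge at position $p$ of the first path, or at position $q$ of the second, with
$$2U_v(p)-W_v+\text{const}\qquad\text{or}\qquad W_v-2V_v(q)+\text{const}. \tag{1}$$

**Definition 1.** A *system* $(a,b,\Delta)$ consists of the constraints $W_v=\Delta$, $U_v(p)\le a_p$ and $V_v(q)\ge b_q$ on vectors with entries in $[0,1]$. A *$\kappa$-solution* may violate each bound $a_p,b_q$ by $\kappa$. The *$\kappa$-spread* is $\max N_v-\min N_v$ over all $\kappa$-solutions.

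In a feasible system we may set $a_0=b_0=0$ and $a_m=b_m=\Delta$ without changing the $\kappa$-solutions. We do so in Lemmas 1–3.

A *cut* is a pair $(p,q)$. Item $i$ *straddles* it with *type A* if $x_i\le p$ and $y_i>q$, and with *type B* if $x_i>p$ and $y_i\le q$. Its *active weight* is $d_iv_i$ for type A and $d_i(1-v_i)$ for type B. This is the amount it sends through both positions, and the item is *active* if the amount is positive.

Let $A_v(p,q)$ and $B_v(p,q)$ be the total active weights of the two types. If $d_B(p,q)$ denotes the total weight of the items of type B, then
$$A_v(p,q)+B_v(p,q)=U_v(p)-V_v(q)+d_B(p,q). \tag{2}$$

A *chain* is a coordinatewise monotone sequence of cuts from $(0,0)$ to $(m,m)$. Consecutive cuts $(p',q')$ and $(p'',q'')$ bound a *block*. Its *internal* items are those with $p'<x_i\le p''$ and $q'<y_i\le q''$. Every item is either internal to one block or straddles a run of consecutive cuts, always with the same type.

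Suppose $x_i<x_j$ and $y_i>y_j$. Lowering $d_iv_i$ and raising $d_jv_j$ by the same amount preserves $W$, raises no $U(p)$ and lowers no $V(q)$. It strictly decreases $\Phi=\sum_pU(p)-\sum_qV(q)$. We call $v$ *uncrossed* if no such exchange is possible. Minimizing $\Phi$ gives an uncrossed solution of any feasible system.

**Observation 1.** *If $v$ is uncrossed, its fractional items are ordered in the same way by $x$ and by $y$. There is a chain without active items in which each step advances $p$ by one, advances $q$ by one, or passes both ends of a single item.*

*Proof.* The first claim is immediate. At a cut without active items, suppose that advancing $p$ would activate $i$ and advancing $q$ would activate $j$. If $i\ne j$, these items allow an exchange. Hence $i=j$, and we advance both coordinates. Once one coordinate equals $m$, advancing the other activates nothing. ∎

Define
$$\sigma(p,q)=a_p-b_q+d_B(p,q),\qquad \alpha_p=\min_q\sigma(p,q),\qquad \beta_q=\min_p\sigma(p,q),$$
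and let $p=\pi(q)$ attain $\beta_q$. By (2), $\sigma$ bounds the active weight of every solution.

**Lemma 1.** *A feasible system has a solution with $U(p)\le a_p-\alpha_p/2$ and $V(q)\ge b_q+\beta_q/2$ for all $p,q$.*

*Proof.* Take directed paths $s_{m+1}\to\dots\to s_1$ and $t_m\to\dots\to t_0$. Give the arc entering $s_p$ capacity $a_p-\alpha_p/2$, and the arc entering $t_q$ capacity $\Delta-b_q-\beta_q/2$. These are nonnegative because $0\le\alpha_p\le\sigma(p,0)=a_p$ and $0\le\beta_q\le\sigma(m,q)=\Delta-b_q$. For each item add an arc $s_{x_i}\to t_{y_i}$ of capacity $d_i$.

Consider a vertex set containing $s_{m+1}$ but not $t_0$. Let $p$ be largest with $s_p$ outside it, and $q$ smallest with $t_{q+1}$ inside it, taking $p=0$ or $q=m$ if there is no such index. The arcs leaving the set have capacity at least $\Delta+\sigma(p,q)-\alpha_p/2-\beta_q/2\ge\Delta$. So there is a flow of value $\Delta$, which gives the solution. ∎

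## 3 Rounding Items of Comparable Weight

Prefix *counts* in two orders are easy to control, but we need prefix *weights*. Dual multipliers connect the two. Suppose that
$$\varsigma=d_i\Big(\nu+\sum_{p\ge x_i}\lambda_p-\sum_{q\ge y_i}\mu_q\Big)+\rho_i \tag{3}$$
for all items, where $\varsigma=\pm1$. Write $R_e(p,q)=\sum_{x_i\le p,\,y_i\le q}d_ie_i$. Then every vector $e$ satisfies
$$\varsigma\sum_{x_i\le p}e_i=\nu U_e(p)+\sum_r\lambda_rU_e(\min\{p,r\})-\sum_q\mu_qR_e(p,q)+\sum_{x_i\le p}\rho_ie_i. \tag{4}$$
We will substitute
$$R_e(p,q)=\begin{cases}U_e(p)-\sum_{x_i\le p,\;y_i>q}d_ie_i&\text{if }p<\pi(q),\\[2pt] V_e(q)-\sum_{x_i>p,\;y_i\le q}d_ie_i&\text{if }p\ge\pi(q).\end{cases} \tag{5}$$
In both cases the sum contains only items straddling $(\pi(q),q)$.

**Lemma 2.** *There is an absolute constant $C$ with the following property. Suppose $d_{\max}\le\min\{1,2d_{\min}\}$, and let $\bar v$ be a fractional vector with $N_{\bar v}\in\mathbb Z$. In polynomial time one can find 0/1 vectors $z^-,z^+$ with*
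$$W_{z^-}\le W_{\bar v}\le W_{z^+}\le W_{z^-}+d_{\max}-d_{\min},\qquad U_{z^\pm}\le U_{\bar v}+C,\qquad V_{z^\pm}\ge V_{\bar v}-C .$$

*Proof.* Scale the weights up so that $d_{\max}=1$, and consider the system $(U_{\bar v},V_{\bar v},W_{\bar v})$. Let $u$ be an uncrossed solution satisfying the bounds of Lemma 1. Let $N$ be the integer closest to $N_u$ among those between $N_u$ and $N_{\bar v}$, inclusive.

*Reaching the count $N$.* If $N=N_u$, put $v=u$ and $j=0$. Otherwise let $\varsigma$ be the sign of $N-N_u$. Number the items arbitrarily. Let $j$ be minimal such that some $8$-solution $v$ has $\varsigma(N_v-N)\ge0$ and $v_i=u_i$ for all $i>j$. The vector $\bar v$ shows that $j$ exists. Among these solutions choose $v$ to minimize $|v_j-u_j|$, which is positive.

Consider the linear program maximizing $\varsigma$ times the count over all $8$-solutions that agree with $u$ after $j$ and whose $j$th entry lies between $u_j$ and $v_j$. Its optimum is $\varsigma N$, since a better point could be moved towards $u$, contradicting our choices. So $v$ is optimal and $N_v=N$.

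Let $F=\{i<j:0<v_i<1\}$. Duality gives (3) with $\lambda,\mu\ge0$ and with $\rho_i=0$ on $F$. Evaluating the duality gap at $u$ gives
$$\sum_p\lambda_p(8+\alpha_p/2)+\sum_q\mu_q(8+\beta_q/2)\le|N-N_u|\le1. \tag{6}$$

*Rounding.* Scan the fractional items $i>j$ in their common order. Whenever three scanned items are fractional, change them, keeping count and weight fixed, until one becomes integral. This changes every prefix weight by at most $2$. Afterwards at most three items outside $F$ are fractional.

Fix the integral entries, and restrict each prefix count, in both orders, to lie between the floor and the ceiling of its current value. These constraints come from two laminar families and define an integral polytope. Take integral points of minimum and maximum weight. Both have count $N$, and $W_{\bar v}$ lies between their weights.

In each order, pair off consecutively the items on which the two points differ. Their prefix counts differ by at most one, so the two differences in a pair have opposite signs. The two pairings form disjoint cycles. Pass from the first point to the second by switching the $x$-pairs one at a time along these cycles. At most two $y$-pairs are half switched at any moment, so prefix counts stay within $3$ of their initial values. Each switch changes the weight by at most $d_{\max}-d_{\min}$. Let $z^-,z^+$ be consecutive (or equal) points whose weights enclose $W_{\bar v}$.

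*Prefix weights.* It remains to bound the effect of rounding $F$, so assume $F\ne\emptyset$. Let $z\in\{z^-,z^+\}$, and let $e=z-v$ on $F$ and $e=0$ elsewhere. All prefix counts of $e$ have absolute value at most $7$.

Among the items of $F$ straddling $(\pi(q),q)$, sum $v_i$ over type A and $1-v_i$ over type B. By (2) the result is at most $2(\beta_q+16)$. Replacing $v$ by $z$ changes it by the difference of two prefix counts of $e$. Hence $\sum|e_i|=O(\beta_q+1)$ over these items.

Let $X$ be the largest of all $|U_e(p)|$ and $|V_e(q)|$. By (6), $\sum\lambda_p+\sum\mu_q\le\frac18$, and so (3) gives $|\nu|\ge\frac78$. Equations (4)–(6) yield $\frac78|U_e(p)|\le\frac18X+O(1)$. Exchanging the two orders and using $\alpha_p$ gives the same bound for $|V_e(q)|$. Thus $X=O(1)$. ∎

If the count can vary only a little, the constant error can be made arbitrarily small.

**Lemma 3.** *Fix $\kappa\ge1$ and $\eta>0$. Suppose a system has weights in $[\frac12,1]$ with a polynomially bounded common denominator, has a 0/1 solution, and has $\kappa$-spread at most $\kappa/8$. Then a 0/1 vector that is a $10\eta$-solution can be found in randomized polynomial time.*

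*Proof.* Let $z^*$ be a 0/1 solution. We may assume $0<\Delta<\sum d_i$. Let $v^0$ maximize the count over all $\kappa$-solutions. Its dual multipliers satisfy (3) with $\varsigma=1$. For every solution $v$,
$$\sum_p\lambda_p(a_p+\kappa-U_v(p))+\sum_q\mu_q(V_v(q)-b_q+\kappa)+\sum_i\rho_i(v_i^0-v_i)=N_{v^0}-N_v\le\frac\kappa8, \tag{7}$$
and all summands are nonnegative. With the solution from Lemma 1 we get $\sum\lambda_p+\sum\mu_q\le\frac18$ and $\sum\mu_q\beta_q\le\kappa/4$. Some item has $v_i^0<1$, hence $\rho_i\le0$, and some item has $v_i^0>0$, hence $\rho_i\ge0$. Therefore $\frac78\le\nu\le\frac{17}8$.

Substituting (5) into (4), we obtain for every vector $z$
$$\sum_{x_i\le p}z_i=c_pU_z(p)+c'_p+H_z(p). \tag{8}$$
Here $c_p=\nu+\sum_{r\ge p}\lambda_r-\sum_{q:\pi(q)>p}\mu_q\ge\frac34$, and $c'_p$ is a known constant. The last term has the form $H_z(p)=\sum_h\pm f_h(z)\,[p\in I_h]$, with fixed signs and the following affine functions and intervals.

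| $f_h(z)$ | $I_h$ |
|---|---|
| $\lambda_r(a_r-U_z(r))$ | $p>r$ |
| $\mu_q(V_z(q)-b_q)$ | $p\ge\pi(q)$ |
| $\rho_i(v_i^0-z_i)$ | $p\ge x_i$ |
| $\mu_qd_iz_i$, for $x_i<\pi(q)$ and $y_i>q$ | $x_i\le p<\pi(q)$ |
| $\mu_qd_i(1-z_i)$, for $x_i>\pi(q)$ and $y_i\le q$ | $\pi(q)\le p<x_i$ |

At $z^*$ these functions are nonnegative, and by (2) and (7) their sum is at most $\kappa/8+\kappa/4$. If a 0/1 vector violates the bounds $a,b$ by at most $X\ge0$, the negative parts of the $f_h$ sum to at most $X/8$.

Each interval has at most two boundaries. We can therefore divide the positions into $O(\kappa/\eta)$ runs such that, for each run, the sum $g$ of those $f_h$ whose interval splits the run satisfies $g(z^*)\le\eta$. We guess this division.

To each run we attach two *statistics*, namely $g(z)$ and the value of $H_z$ at its first position. Round their polynomially bounded coefficients to multiples of $\eta/m$, and guess the values of the rounded statistics at $z^*$. This gives an estimate $\hat H(p)$, constant on each run, within $2\eta$ of $H_{z^*}(p)$. By (8), $z^*$ satisfies
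$$\sum_{x_i\le p}z_i\le n_p:=\lfloor c_pa_p+c'_p+\hat H(p)+2\eta\rfloor . \tag{9}$$

Reversing and exchanging the two orders gives an equivalent system in which the bounds on $V$ become upper bounds on prefix weights. We repeat the construction for that system. We also guess $N=N_{z^*}$.

We now look for a 0/1 vector $z$ with count $N$, weight $\Delta$ and all guessed statistics that satisfies both families (9). A set of $N$ items satisfies the first family exactly when it can be matched to slots $1,\dots,N$, where slot $j$ accepts item $i$ if $n_p\ge j$ for all $p\ge x_i$. The second family is described by a second set of slots.

Represent each item by two adjacent vertices, one joined to its accepting slots of the first kind and one to those of the second kind. Perfect matchings then describe the sets satisfying both families, with the edge inside an item used when the item is not chosen. The constantly many remaining equations can be encoded in one polynomially bounded integer weight. Hence (R3) finds $z$.

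Let $X$ be the largest violation of a bound by $z$. For correct guesses, $g(z)\le2\eta$ on every run, and so $|H_z(p)-\hat H(p)|\le3\eta+X/4$. Now (8) and (9) give $c_p(U_z(p)-a_p)\le5\eta+X/4$. The same holds in the mirrored system. Thus $\frac34X\le5\eta+X/4$, which means $X\le10\eta$. ∎

## 4 An Optimal Additive Approximation

Let $D=1$. Fix $\eta\le\frac1{10}$ with $1/\eta$ integral, and put $\gamma=\eta/n$. Constants hidden in $O(\cdot)$ are absolute.

A demand is *small* if its weight is at most $\eta$, and *big* otherwise. It is *large* if its weight exceeds $\frac12$. We divide the big items into at most $G=1/\theta$ *classes*, using weight intervals of length $\theta=\eta^3/40$, and put $K=CG$.

An assignment to a set of small items is *simple* if its values lie in $\gamma\mathbb Z$ and each of the two orders can be divided into at most $20/\eta$ intervals so that the value of an item depends only on its pair of intervals. There are polynomially many simple assignments.

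### 4.1 A Structured Solution

**Lemma 4.** *There are an absolute constant $c$ and constants $\Lambda_1,\kappa$ depending only on $\eta$ with the following property. Suppose a system $(a,b,\Delta)$ with at most $n$ items and weights in $\gamma\mathbb Z$ has a solution that is integral on the big items. Then for some $\delta$ the system*
$$\Big(a+\tfrac\delta2+\tfrac14+c\eta,\quad b+\tfrac\delta2-\tfrac14-c\eta,\quad\Delta+\delta\Big) \tag{10}$$
*has a solution with entries in $\gamma\mathbb Z$, integral on the big items, and a chain such that:*

1. *At each cut, at most $\Lambda_1$ big items are active, and the assignment to the straddling small items is simple.*
2. *Each block is of one of two kinds.*
   - *Loose: at all positions strictly between its cuts, the bounds hold with margin $K$.*
   - *Rigid: its internal items that are not large weigh less than $20$, and the assignment to its internal small items is simple. Fixing all items except its internal large ones leaves a system of $\kappa$-spread at most $\kappa/8$.*

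*Proof.* Let $k$ be an integer exceeding a sufficiently large absolute multiple of $K/\eta$, and set
$$P=\frac{18}\eta,\quad Q=\frac{10}{\eta^2},\quad\Lambda=(8kP+1)Q,\quad\Lambda_1=\frac{2G\Lambda+5}\eta,\quad\Lambda_2=2\Lambda_1+30,\quad\kappa=80\Lambda_2 .$$

**Step 1: The sweep.** Among the solutions that are integral on the big items, let $z^*$ minimize $\Phi$. Starting at $(0,0)$, advance $p$ when $A\le B$ and advance $q$ otherwise. Once one coordinate equals $m$, advance the other. Call the resulting cuts $(p_t,q_t)$, for *times* $t=0,\dots,2m$. Advancing $p$ raises $A-B$ by at most $1$, advancing $q$ lowers it by at most $1$, and its final value is $0$. Hence $|A-B|\le1$ throughout.

The small items always have active weight at most $2$. Indeed, by minimality, the active small items all have the same type. If their active weight exceeded $2$, a big item of the other type would be active. Exchanging all of it against small items would decrease $\Phi$.

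A pair consisting of a class and a type is *deep* at time $t$ if it has at least $\Lambda$ active items. A time is *heavy* if both types have a deep class, and *light* otherwise. At a light time the active weight is at most $2G\Lambda+5$, so at most $\Lambda_1$ big items are active.

Our chain consists of the cuts at light times. A maximal run of heavy times, together with its block, is a *region*. All other blocks consist of one step and are trivially loose. Apart from internal items, at most $2\Lambda_1$ big items are ever active in a region, since each is active at one of its two bounding cuts.

**Step 2: Small items.** The restriction of $z^*$ to small items is uncrossed. Follow its chain from Observation 1, and close a *cell* as soon as the small items internal to it satisfy
$$\min\Big\{\sum d_iz_i^*,\ \sum d_i(1-z_i^*)\Big\}\ge\eta .$$
This minimum is then at most $2\eta$. The remainder forms a last cell. In each cell, replace the values by their weighted average, rounded to $\gamma\mathbb Z$. Prefix weights change by at most $3\eta$, and the total by at most $\eta$.

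The value of a small item now depends only on the cells containing $x_i$ and $y_i$. It is $0$ if the first precedes the second, and $1$ if the second precedes the first.

At a cut $(p_t,q_t)$, every cell strictly between those of $p_t$ and $q_t$ contributed active weight at least $\eta$. There are thus at most $2/\eta$ such cells. Merging all earlier cells and all later cells shows that the straddling assignment is simple. If the internal small items of a block weigh less than $20$, at most $10/\eta+1$ cells lie inside the block, so their assignment is simple too.

We keep the name $z^*$ for the new vector. We relax $a,b$ by $3\eta$ and adjust $\Delta$ accordingly, which only affects $c$.

Call a region *flexible* if one of the following holds:

- **(F1)** its internal items that are not large weigh at least $20$;
- **(F2)** (F1) fails, and the system induced by $z^*$ on its set $\mathcal L$ of internal large items has $\kappa$-spread greater than $\kappa/16$.

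Let $T$ be the set of times in flexible regions. We will make these regions loose.

**Step 3: Moves.** To *flip* a big item at a time $s$ at which it is active means to replace $z_i^*$ by $1-z_i^*$. The item is then active at no time. Let $\xi=\pm d_i$ be the change of $W$. Checking the two types shows that, for all $t$,
$$U(p_t)\text{ changes by at most }\xi\,[s\le t],\qquad V(q_t)\text{ changes by at least }\xi\,[s\le t]. \tag{11}$$

Let $T_i$ be the set of times in $T$ at which the big item $i$ is active and its class is deep for its type. If $T_i\neq\emptyset$, let $I_i$ be the smallest interval containing $T_i$.

For $w,w'\in(\eta,1]$, the pigeonhole principle gives positive integers $\ell\le4/\eta$ and $\ell'\le5/\eta^2$ with $|\ell w-\ell'w'|\le\eta/4$. Given an *anchor* $i$ and a time $s\in T_i$, we may therefore take $\ell$ active items of its class and type, including $i$, and $\ell'$ active items from a deep class of the other type, so that flipping them all changes $W$ by at most $\eta/2$ in absolute value. We call this a *move* at time $s$, and the change of $W$ its *error*.

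Each move also reserves $4/\eta$ *spare* items from each of the two classes, active at $s$. In total it reserves at most $Q$ items of each type.

We need the following improvement of (11), where $\xi$ is now the error.

- Suppose the anchor has type A and $s=\max I_i$, or type B and $s=\min I_i$. Then the bound on $U(p_t)$ improves by $\eta/2$ for all $t\in I_i$.
- With the opposite choice of endpoint, the bound on $V(q_t)$ improves by $\eta/2$ for all $t\in I_i$.

To see this, let $A_t,B_t$ be the weights of the flipped items of the two types that were active at $t$. For $t\le s$, the changes of $U(p_t)$ and $V(q_t)$ are $-A_t$ and $B_t$. For $t\ge s$, they are $\xi-B_t$ and $\xi+A_t$. The anchor contributes more than $\eta$ to $A_t$ or $B_t$.

**Step 4: Many disjoint moves.** A *track* is a family of moves whose anchor intervals cover $T$, and which all improve $U$ or all improve $V$. We construct $kP$ tracks of each kind, one after another, without reserving any item twice.

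Let $t_1=\min T$. Among the unreserved items with $t_j\in I_i$, take as the $j$th anchor one maximizing $\max I_i$. Let $t_{j+1}$ be the first time of $T$ after that maximum. Once all anchors are chosen, complete each to a move at the appropriate endpoint of its interval.

The interval of any item that was unreserved when the track began contains at most one $t_j$. In particular, move $j$ takes place strictly between $t_{j-1}$ and $t_{j+1}$. Suppose $t_h\le t<t_{h+1}$, reading undefined times as $\pm\infty$. Then only moves $h-1,\dots,h+2$ can reserve an item with $t\in T_i$. All tracks together therefore reserve at most $8kPQ$ such items of each type. Every deep class retains at least $Q$ unreserved active items, so the construction never gets stuck.

Divide the tracks into $P$ *parts*, each with $k$ tracks of each kind. Applying the moves of one part improves both bounds in (11) by $k\eta/2$ at all times of $T$.

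**Step 5: Adjusting one region.** Fix a part and apply its moves. In each flexible region we will also flip items at times of that region and alter its internal items. The *net* of a region is the total change of $W$ made there, including its moves.

Let $S$ be the sum of the nets of the earlier regions. The region has *margin* $M$ if $U(p_t)-S\le a_{p_t}-M$ and $V(q_t)-S\ge b_{q_t}+M$ at all its times. By (11), additional operations in other regions cannot reduce the margin. We may thus treat the regions independently.

*Claim. Let $J$ be a closed interval of length $\frac12$ containing $0$. A flexible region can be given a net in $J$ and margin $k\eta/4-O(1)$.*

If the region contains no move of the part, its net is $0$ and there is nothing to do. Otherwise, go through its moves in order of time. Whenever the running net leaves $[-1,1]$, flip a spare of the current move to bring it back. The resulting vector $z^\circ$ has margin $k\eta/2-1$.

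*Case (F1).* By setting internal items that are not large to $1$, or by setting them to $0$, we can change the net by at least $10$ in one direction, say upwards. First flip spares of one move until the net lies in $[-2,-1]$. Then raise these internal items one by one. Each step is at most $\frac12$, so the net enters $J$. The margin decreases by $O(1)$.

*Case (F2).* Let $v$ range over a segment of $\kappa$-solutions of the induced system whose endpoints have counts differing by more than $\kappa/16=5\Lambda_2$. Let $z^v$ be $z^\circ$ with its entries on $\mathcal L$ replaced by $v$. The items outside $\mathcal L$ flipped in this region weigh at most $2\Lambda_1+20$. So $z^v$ has margin at least $-\kappa-\Lambda_2$, and its net is independent of $v$ and at most $\Lambda_2$ in absolute value. The vector
$$(1-1/\Lambda_2)\,z^\circ+z^v/\Lambda_2$$
therefore has margin $k\eta/4-O(1)$ and a net in $[-2,2]$ that is independent of $v$. Its count on $\mathcal L$ varies by more than $5$ along the segment.

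Move its entries on $\mathcal L$ linearly towards the all-zero or the all-one vector until the net is the midpoint of $J$. There is room for this: by the spread, both $\sum_{\mathcal L}d_iz^*_i$ and $\sum_{\mathcal L}d_i(1-z^*_i)$ exceed $2\Lambda_2$, while the required weight on $\mathcal L$ is within $\Lambda_2$ of the first sum.

The weight moves by an amount $\tau\le3$ independent of $v$, and the count moves in the same direction by between $\tau$ and $2\tau$. The resulting count is continuous in $v$ and still varies by more than $1$. Hence it is an integer for some $v$. Apply Lemma 2 to $\mathcal L$. The two nets obtained enclose the midpoint of $J$ and differ by at most $\frac12$, so one of them lies in $J$. The margin again decreases by $O(1)$. This proves the claim.

**Step 6: Closing the ring.** Let $o_0$ be a starting value, and let $o_j$ be $o_0$ plus the nets of the first $j$ flexible regions. We choose the part and the adjustments so that
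$$|o_j|\le\tfrac14+O(\eta)\ \text{ for all }j,\qquad |o_0+o_{\rm last}|=O(\eta). \tag{12}$$
By the claim, we can keep these values in $[-\frac14,\frac14]$ while passing through regions forwards or backwards. Let $E_j$ be the sum of the absolute errors of all moves, from all parts, in the $j$th flexible region.

*Case a) Some $E_j$ exceeds $16$.* Choose a part contributing at most half of $E_j$. Treat the earlier regions forwards from $o_0=0$, and the later regions backwards from $o_{\rm last}=0$. Region $j$ then needs a prescribed net in $[-\frac12,\frac12]$. Among the moves of the other parts in this region, those with errors of one sign have total absolute error at least $4$. Using them as we used the internal items in Case (F1), we reach the prescribed net within $\eta$ and lose only $O(1)$ in margin.

*Case b) All $E_j$ are at most $16$.* Let $j$ be the first index with $E_1+\dots+E_j\ge2$, or the last index if there is none. This sum is at most $18$, so some part contributes at most $\eta$ to it. Choose that part, and apply only its moves in the first $j$ regions. If the sum is less than $2$, then $o_0=0$ gives (12).

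Otherwise, the moves of the other parts in these regions include errors of one sign, say positive, with total at least $\frac12$. Treat the later regions forwards from the value $\frac14$, and let $o_0$ be the negative of the final value. Then add moves of positive error in the first $j$ regions until their total is within $\eta$ of $\frac14-o_0\in[0,\frac12]$. This gives (12). The negative sign is symmetric.

**Step 7: Verification.** Let $\delta$ be the total change of $W$. By (12), $o_0=-\delta/2+O(\eta)$, so every partial sum of nets is within $\frac14+O(\eta)$ of $\delta/2$. At times outside $T$, (11) now gives the bounds (10). Flexible regions have margin $k\eta/4-O(1)\ge K$ and are loose. Property 1 still holds, since we only flipped active big items and altered internal items.

In a region that is not flexible, no internal item has changed since Step 2. Passing to (10) and to the new vector changes the bounds of its induced system by at most $2\Lambda_1+O(1)\le\kappa$. Averaging with $z^*$ maps $2\kappa$-solutions of the old induced system to $\kappa$-solutions. The new $\kappa$-spread is therefore at most $2\cdot\kappa/16$, and the block is rigid. ∎

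### 4.2 Proof of Theorem 1

*Proof of Theorem 1.* Round all demands down to multiples of $\gamma$, which changes every load by at most $\eta$. Fix an optimal routing. Each guess below ranges over polynomially many values. We try them all and return the best routing found.

**Reduction to a system.** Let $e,f$ separate total demand $2L^*$, as in (R1). If the demands using both edges weigh $\omega$, then $2L^*+2\omega\le2L$. So $\omega\le\frac32$ by (R2).

Every demand not separated by $e,f$ either avoids both edges or uses both. Guess the $O(1/\eta)$ big demands that use both. The small demands that use both change the edge loads, compared with their other routes, by a function of total variation at most $6$ along the ring. Guess this function within $2\eta$ by a step function with $O(1/\eta)$ steps and values in $\eta\mathbb Z$.

Guess also $L$ and the weight $\Delta$ of the items routed through $f$. Subtract the estimated load of the non-separated demands from $L+2\eta$. By (1), the remaining capacities define a system $(a,b,\Delta)$ with a 0/1 solution. Positions that correspond to no edge receive the trivial bounds $a_p=n$ and $b_q=0$. Finally, guess the number $\delta\in\gamma^2\mathbb Z$ from Lemma 4.

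**Dynamic program.** We work with the system (10). A *state* consists of

- a cut $(p,q)$;
- values for its straddling items, integral on big items and satisfying property 1 of Lemma 4;
- the number $R_z(p,q)\in\gamma^2\mathbb Z\cap[0,n]$.

These data determine $U(p)$ and $V(q)$, which must obey their bounds. There are polynomially many states.

Consider two states with comparable cuts that agree on the items straddling both. They determine the total $\sum d_iz_i$ over the internal items of the block between them. They also determine the contribution of all other items to $U$ and $V$ within the block. We join the states if one of the following tests succeeds.

- *Loose test.* Enumerate an integral count for each class of internal items. Solve the linear program for fractional internal values with these counts, the required total, and margin $K$ at the interior positions.
- *Rigid test.* If the internal items that are not large weigh less than $20$, enumerate their assignments that are integral on big items and simple on small ones. Whenever the remaining system is feasible and has $\kappa$-spread at most $\kappa/8$, run Lemma 3. Accept if it returns a $10\eta$-solution.

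Repetition makes the total failure probability exponentially small. By Lemma 4, we find a path from the state at $(0,0)$ with value $0$ to the state at $(m,m)$ with value $\Delta+\delta$. It gives a $10\eta$-solution of (10). Its big items are integral, except for the internal items of loose blocks.

**Rounding.** Go through the loose blocks in order and apply Lemma 2 to each class. Choose $z^-$ if the accumulated error in weight is nonnegative, and $z^+$ otherwise. This error stays in $[-\theta,\theta]$. The additional error inside a block is at most $CG=K$, which its margin absorbs.

By (1) and (10), the load now exceeds $L$ by at most
$$2\big(\tfrac\delta2+\tfrac14\big)-\delta+O(\eta)=\tfrac12+O(\eta)$$
on the first path, and by at most $\delta-2(\frac\delta2-\frac14)+O(\eta)=\frac12+O(\eta)$ on the second.

All big demands are thus routed unsplittably, and some split routing of the small demands completes this to load $L+\frac12+O(\eta)$. We find the best completion by linear programming and round it by (R2), adding at most $\frac32\eta$. Taking $\eta$ to be a sufficiently small multiple of $\varepsilon$ proves the theorem. ∎

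## 5 A Matching Lower Bound

*Proof of Theorem 2.* We reduce from 3-Dimensional Matching [Kar72], with ground sets $X,Y,Z$ of equal size.

**A degree problem.** For every triple $t=(x,y,z)$, create vertices $t',t''$. Add edges $t't''$ and $zt''$ of size $2$, and edges $t'x$ and $t'y$ of size $1$. The left vertices are the $t'$ and the elements of $Z$. All others are right vertices.

Prescribe weighted degree $1$ on $X\cup Y$ and $2$ elsewhere. Both sides have the same total $S$. In an edge set with these degrees, each triple contributes either $t't''$ alone or its other three edges. Such a set therefore exists exactly when there is a perfect 3-dimensional matching.

Number the left vertices $1,\dots,s$ and the right vertices $1,\dots,s'$. Let $P_l$ and $Q_r$ be the prefix sums of the prescribed degrees on the two sides. Let edge $i$ have size $k_i$, ends $l_i,r_i$ and *profit* $\pi_i=k_i(r_i-l_i)$.

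Call an edge set *admissible* if the prefix sums $\hat P_l,\hat Q_r$ of its degrees satisfy $\hat P_l\le P_l$ and $\hat Q_r\ge Q_r$ for all $l,r$. Its size is then $S$, and its profit is
$$\sum_l\hat P_l-\sum_r\hat Q_r-(s-s')S\ \le\ \sum_lP_l-\sum_rQ_r-(s-s')S=:\Pi .$$
Equality holds exactly when all degrees are as prescribed.

**The ring.** Fix a small $\eta>0$ and put $\gamma=\eta/(1+|\Pi|+\sum_i|\pi_i|)$. Take $R=\lceil1/\gamma\rceil$ copies of the graph, numbered from $0$. Place their left vertices in order along the first path and their right vertices in order along the second. Each copy of edge $i$ becomes a demand of value $k_i+\gamma\pi_i$, so $D\le2+\eta$.

Let $\Delta_0=S+\gamma\Pi$, and write $\delta=W-R\Delta_0$ for a given routing. By (1), we can give the ring edges after left vertex $l$ and after right vertex $r$ of copy $j$ capacities such that load minus capacity equals
$$2(U-j\Delta_0-P_l-\eta)-\delta\qquad\text{and}\qquad2(j\Delta_0+Q_r-\eta-V)+\delta, \tag{13}$$
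respectively. If a perfect 3-dimensional matching exists, we route the corresponding edge set of every copy through $f$. Then $\delta=0$ and all capacities are respected.

Suppose no such matching exists, but some routing exceeds every capacity by at most $1-10\eta$. Let $o_j$ be the weight that the first $j$ copies send through $f$, minus $j\Delta_0+\delta/2$. Applying (13) at the ends of the copies gives $|o_j|\le\frac12-3\eta$ for $j\ge1$. The same holds for $o_0=-o_R$.

If the edges of copy $j$ routed through $f$ were not admissible, one of the quantities (13) would be at least $2(1-2\eta-|o_j|)>1$. So they are admissible, and their profit is at most $\Pi-1$. Consequently $o_{j+1}\le o_j-\gamma$ for every $j$. This gives $o_R\le o_0-1$, a contradiction.

**Uniform capacities.** Let $L_0$ be the largest capacity. For an edge of capacity $c<L_0$, write $L_0-c=w_1+\dots+w_h$ with $0<w_j\le1$ and $h$ polynomially bounded. Subdivide the edge into $2h+2$ edges. For each $j$, add demands of value $w_j$ from the middle node to the two nodes at distance $j$.

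Routing these demands on their short paths adds at most $L_0-c$ to the subdivided edge and nothing elsewhere. In any routing, they add $L_0-c$ on average to the two edges at the middle node.

Hence $L\le L_0$ if the matching exists, and $L>L_0+1-10\eta$ otherwise. For small $\eta$, this gap exceeds $(\frac12-\varepsilon)D$. ∎

## 6 Conclusions

Unless NP = RP, the infimum of the additive errors attainable in randomized polynomial time for the *Ring Loading Problem* is $D/2$. This is less than half the worst-case gap of the split relaxation.

Three questions remain. The first is whether Theorem 1 has a deterministic version, which would follow from a deterministic algorithm for (R3) in bipartite graphs. The second is whether the exponent of the running time can be made independent of $\varepsilon$. The third is the worst-case value of $(L-L^*)/D$, which our results do not determine.
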